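\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ms}{\underline{|\sigma|}^2}

\begin{document}
\title[Rigidity of the second fundamental form]{A short proof of the rigidity of the second fundamental form of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\PP^{n+r}$ be an $n$-dimensional projective manifold and let $\ms$ be the average of the squared length of its second fundamental form. Ping Li classified the manifolds with $\ms\leq2n$ by reducing the problem to theorems of Fujita. We give a short direct proof from textbook facts. It treats all dimensions, and the cases $\ms<2n$ and $\ms=2n$, at once. It uses neither Mori theory nor any classification of surfaces or of varieties of minimal degree. We also correct two supplementary clauses of the original statement.
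\end{abstract}

\maketitle

\section{Introduction}\label{section1}
Since the work of Simons (\cite{Si}) it has been known that a compact minimal submanifold of a sphere with sufficiently small second fundamental form $\sigma$ is totally geodesic. Ogiue (\cite{Og}) studied the corresponding questions for complex submanifolds $M^n$ of $\PP^{n+r}$, equipped with the Fubini--Study metric of holomorphic sectional curvature $1$. His conjecture that $|\sigma|^2<n$ forces $\sigma\equiv0$ was settled for compact $M$ by Cheng (\cite{Che}) and by Liao. Later Loi and Zedda (\cite{LZ}) proposed a sharp version for the $L^2$-norm of $\sigma$.

Li (\cite{Li}) proved the conjecture of Loi and Zedda and, more generally, listed the projective manifolds on which the average $\ms$ of $|\sigma|^2$ is at most $2n$. He showed that this condition says that the hyperplane bundle $L$ has sectional genus $0$ or $1$. The list is then quoted from three results in Fujita's book \cite{Fu}: sectional genus $0$ implies $\Delta$-genus $0$, the classification in $\Delta$-genus $0$, and the classification in sectional genus $1$. The difficulty of the theorem lies in these results.

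Several routes to them are known when $L$ is very ample. In genus $0$ one can show that $|L|$ embeds $M$ as a variety of minimal degree and then prove the theorem of del Pezzo and Bertini (\cite{EH}). This leaves genus $1$ to another argument. One can use extremal rays and their contractions (\cite{Fu}; see \cite[Appendix B]{Pr} for minimal degree). Finally, one can classify the pairs with $H^0(M,K_M+(n-1)L)=0$, first for surfaces (\cite{So}, \cite{VdV}) and then in higher dimensions (\cite{Io}).

Our proof is a shortcut along the third route. Put $A=K_M+nL$ and let $C\subset S\subset M$ be a curve section and a surface section. Apart from immediate cases, $A$ defines a morphism that embeds $C$, and Noether's formula gives
$$0\leq (A|_S)^2=2-b_2(S).$$
If $b_2(S)=2$, the morphism retracts $M$ onto $C$, so its fibers are linear spaces. If $b_2(S)=1$, then $c_1(L)=2c_1(A)$ and $4=L^n=2^nA^n$, which leaves only the Veronese surface.

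The ingredients are not new. Lifting sections of adjoint bundles by Kodaira vanishing is a standard method of adjunction theory (\cite{So}, \cite{Io}), and the global generation of $K_M+nL$ is well known (cf. \cite{Ein}). The closest earlier argument we know is that of Ciliberto, Dedieu and Mendes Lopes (\cite[\S4]{CDM}) for surfaces. They obtain the same alternative $(K+2L)^2\in\{0,1\}$, and identify the surface from the value of $K^2$ by the structure theory of ruled surfaces. Our contribution is to read the alternative off $b_2(S)$ and to conclude directly on $M$. As a result we never have to prove that $S$ is rational or ruled, pass to a minimal model, extend a scroll structure from a hyperplane section, or show separately that the Veronese surface has no smooth extension.

Section \ref{section2} contains the statements, and Section \ref{section3} lists the standard facts that we use. The formula for $\ms$ is derived in Section \ref{section4} and the classification is proved in Section \ref{section5}. Section \ref{section6} deals with the codimension and the applications.

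\section{Main results}\label{section2}
Throughout, $M\subset\PP^{n+r}$ is a connected projective manifold of dimension $n\geq1$ with the induced metric. We write $L=\OO_M(1)$ and $d=L^n$, use additive notation for line bundles, and define the \emph{sectional genus} $g$ by
\begin{equation}\label{genus}
2g-2=\big(K_M+(n-1)L\big)\cdot L^{n-1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{Li}}]\label{first}
The average of $|\sigma|^2$ over $M$ is
\begin{equation}\label{formula}
\ms=2n\Big(1+\frac{g-1}{d}\Big).
\end{equation}
\end{theorem}

The classification involves the following manifolds.

\begin{example}[Scrolls]\label{scroll}
For a vector bundle $E$ of rank $n$ on a smooth curve, let $\PP(E)$ be the bundle of its one-dimensional quotients. The pair $(\PP(E),\OO_{\PP(E)}(1))$ is a \emph{scroll} over the curve. When $E=\bigoplus_{i=1}^n\OO_{\PP^1}(a_i)$ with all $a_i>0$, it is the \emph{rational normal scroll} $(S(a_1,\ldots,a_n),\OO(1))$. Its sectional genus is $0$, its degree is $\deg E=\sum a_i$, and $h^0(\OO(1))=h^0(E)=n+\sum a_i$.
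\end{example}

Let $Q^n\subset\PP^{n+1}$ be the quadric $z_0^2+\cdots+z_{n+1}^2=0$. We call $M$ \emph{linearly normal} if every section of $L$ is the restriction of a linear form.

\begin{theorem}[{cf. \cite[Theorem 2.4]{Li}}]\label{second}
If $\ms<2n$, then $(M,L)$ is isomorphic to one of the following pairs.
\begin{enumerate}
\item $(\PP^n,\OO(1))$. Here $d=1$ and $\sigma\equiv0$.
\item $(Q^n,\OO(1))$. Here $d=2$, $r\geq1$ and $\ms=n$. If $M$ is unitarily equivalent to $Q^n$, then $|\sigma|^2\equiv n$.
\item The Veronese surface $(\PP^2,\OO(2))$. Here $d=4$ and $\ms=3$.
\item A rational normal scroll $(S(a_1,\ldots,a_n),\OO(1))$. Here $d=\sum a_i$ and $\ms=2n(1-1/\sum a_i)$.
\end{enumerate}
In every case the Kodaira map of $L$ has codimension exactly $d-1$, and $r\geq d-1$ if $M$ is linearly normal.
\end{theorem}

\begin{remark}\label{corrections}
The statement in \cite{Li} asserts $r\geq d-1$ without linear normality, and $|\sigma|^2\equiv n$ for every quadric. Neither assertion is true in that generality. The smooth rational quartic $[s^4:s^3t:st^3:t^4]$ in $\PP^3$ has $\ms=3/2$ and $r=2<d-1$. The conic $z_0z_2=z_1^2$ has $\ms=1$, but $|\sigma|^2=4$ at $[1:0:0]$ (Example \ref{conic}). These are the only changes we have made to the statement. The sharp codimension bounds for arbitrary embeddings are given in Proposition \ref{codim}.
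\end{remark}

The same proof covers the borderline case.

\begin{proposition}[{\cite[Proposition 2.6]{Li}}]\label{equality}
If $\ms=2n$, then either $K_M=(1-n)L$, that is, $(M,L)$ is a del Pezzo manifold, or $(M,L)$ is a scroll over an elliptic curve.
\end{proposition}

\begin{proposition}\label{codim}
In the four cases of Theorem \ref{second}, the least codimension of an embedding with hyperplane bundle $L$ is, respectively, $0$, $1$, $2$ and $\min\{d-1,n+1\}$.
\end{proposition}

The applications in \cite{Li} are not affected by Remark \ref{corrections}. The first of them is the conjecture of Loi and Zedda.

\begin{corollary}[{\cite[Corollaries 2.7--2.9]{Li}}]\label{applications}\leavevmode
\begin{enumerate}
\item Unless $M$ is linear, $\int_M|\sigma|^2\geq2n\operatorname{Vol}(\PP^n)$, with equality exactly for quadrics.
\item Unless $M$ is linear, $\ms\geq n$, with equality exactly for quadrics.
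\item If $n\geq3$ and $\ms>n$, then $\ms\geq2n-2$. Hence $n<|\sigma|^2\leq2n-2$ everywhere implies $|\sigma|^2\equiv2n-2$. This occurs for the Segre embedding of $\PP^1\times\PP^{n-1}$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{section3}
We use the following facts, all of which can be found in \cite{GH} or \cite{Ha}. Let $X$ be a connected projective manifold of dimension $k$.
\begin{enumerate}
\item[(a)] (Bertini) A general member of a linear system on $X$ is smooth outside the base locus.
\item[(b)] (Kodaira) If $H$ is ample, then $H^i(X,K_X+H)=0$ for $i>0$.
\item[(c)] (Lefschetz) A smooth hyperplane section $Y$ of $X$ is connected if $k\geq2$, and $H^2(X,\mathbb{R})\to H^2(Y,\mathbb{R})$ is injective if $k\geq3$.
\item[(d)] On a curve of genus $g$, a line bundle of degree at least $2g+1$ is very ample. On $\PP^1$, every vector bundle is a sum of line bundles.
\item[(e)] (Riemann--Roch, Noether) If $k=2$ and $q=h^1(\OO_X)=b_1(X)/2$, then
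$$\chi(D)=\chi(\OO_X)+\tfrac12D\cdot(D-K_X),\qquad 12\chi(\OO_X)=K_X^2+2-4q+b_2(X).$$
\item[(f)] (Grauert) Let $\pi$ be a morphism from $X$ onto a smooth curve and $H$ a line bundle on $X$. If $h^0(F,H|_F)$ is the same for all scheme-theoretic fibers $F$, then $\pi_*H$ is a vector bundle with fibers $H^0(F,H|_F)$.
\end{enumerate}

A \emph{ladder} is a chain
$$M=M_n\supset M_{n-1}\supset\cdots\supset M_1$$
in which $M_{k-1}$ is a smooth connected hyperplane section of $M_k$. \emph{Every point $x\in M$ lies on the curve $M_1$ of some ladder.} Indeed, if $x\in M_k$ and $k\geq2$, consider the section of $M_k$ by a general hyperplane through $x$. It is smooth away from $x$ by (a), and smooth at $x$ because the hyperplane does not contain the tangent space there. It is connected by (c).

The adjunction formula reads $K_{M_{k-1}}=(K_{M_k}+L)|_{M_{k-1}}$. By (\ref{genus}), the curve $M_1$ therefore has genus $g$. In particular $g$ is a nonnegative integer.

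\section{Proof of Theorem \ref{first}}\label{section4}
This computation is the one in \cite{Li}, and we include it for completeness. Let $\omega$, $\rho$ and $\tau$ be the K\"ahler form, the Ricci form and the Riemannian scalar curvature of $M$. The trace of $\rho$ and the Gauss equation (\cite[p.~77]{Og}) give
\begin{equation}\label{gauss}
\tau\,\omega^n=2n\,\rho\wedge\omega^{n-1},\qquad|\sigma|^2=n(n+1)-\tau.
\end{equation}

\begin{proof}[Proof of Theorem \ref{first}]
A line has area $4\pi$, so $[\omega]=4\pi c_1(L)$. Also $[\rho]=-2\pi c_1(K_M)$. Integrating (\ref{gauss}) and using (\ref{genus}), we obtain
\[\ms=n(n+1)+\frac{n\,K_M\cdot L^{n-1}}{d}=2n+\frac{n(2g-2)}{d}.\qedhere\]
\end{proof}

\begin{example}\label{conic}
On the conic $t\mapsto[1:t:t^2]$ we have $\omega=2\sqrt{-1}\,\lambda\,dt\wedge d\bar t$, where
$$\lambda=\partial_t\partial_{\bar t}\log(1+|t|^2+|t|^4)=1+2|t|^2+O(|t|^4).$$
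At $t=0$ this gives $\tau=-\lambda^{-1}\partial_t\partial_{\bar t}\log\lambda=-2$, and so $|\sigma|^2=4$.
\end{example}

\section{Proof of Theorem \ref{second} and Proposition \ref{equality}}\label{section5}
Assume that $\ms\leq2n$. By (\ref{formula}), $g=0$ if the inequality is strict, and $g=1$ otherwise.

We first dispose of the immediate cases. If $d\leq2$, then $M$ is a linear space or a smooth quadric hypersurface in its span, and $g=0$. If $n=1$, then either $g=0$ and $(M,L)=(S(d),\OO(1))$, or $g=1$ and $K_M$ is trivial. If $K_M+(n-1)L$ has a nonzero section, the divisor of this section has degree $2g-2\leq0$ and is therefore empty, so $g=1$ and $K_M=(1-n)L$. Thus we may assume that
\begin{equation}\label{assumption}
n\geq2,\qquad d\geq3,\qquad H^0\big(M,K_M+(n-1)L\big)=0.
\end{equation}
Fix a ladder and put
$$S=M_2,\qquad C=M_1,\qquad A=K_M+nL,\qquad A_S=A|_S=K_S+2L.$$

\begin{lemma}\label{lift}
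The bundle $A$ is globally generated, and the morphism $\varphi$ defined by $|A|$ embeds $C$. Moreover $H^0(S,K_S+L)=0$.
\end{lemma}
\begin{proof}
For any ladder, adjunction gives exact sequences
$$0\to K_{M_k}+jL\to K_{M_k}+(j+1)L\to K_{M_{k-1}}+jL\to0.$$
By (b), they remain exact on global sections when $j\geq1$. Taking $j=k-1$ for $k=n,\ldots,2$, and $j=k-2$ for $k=n,\ldots,3$, we see that the restrictions
\begin{align*}
H^0(M,A)&\to H^0(M_1,K_{M_1}+L),\\
H^0(M,A-L)&\to H^0(M_2,K_{M_2}+L)
\end{align*}
are surjective. The bundle $K_{M_1}+L$ has degree $2g-2+d\geq2g+1$, so it is very ample. Since the curves $M_1$ cover $M$, the first surjection proves the first sentence of the lemma. The second surjection and (\ref{assumption}) prove the other.
\end{proof}

\begin{lemma}\label{key}
We have $A_S^2=2-b_2(S)$. Consequently $b_2(S)$ is $1$ or $2$.
\end{lemma}
\begin{proof}
Since $L$ is effective and $H^0(S,K_S+L)=0$, we have $H^0(S,K_S)=0$. So $\chi:=\chi(\OO_S)=1-q$, where $q=h^1(\OO_S)$. By (b) we also have $\chi(K_S+L)=0$, which by Riemann--Roch means $(K_S+L)\cdot L=-2\chi$. Noether's formula now gives
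\begin{align*}
A_S^2&=K_S^2+4(K_S+L)\cdot L=K_S^2-8\chi\\
&=4\chi-2+4q-b_2(S)=2-b_2(S).
\end{align*}
Finally, $A_S^2\geq0$ because $A$ is globally generated, and $b_2(S)\geq1$ because $S$ is projective.
\end{proof}

\begin{lemma}\label{cases}
If $b_2(S)=2$, then $(M,L)$ is a scroll over $C$. If $b_2(S)=1$, then $(M,L)\cong(\PP^2,\OO(2))$ and $g=0$.
\end{lemma}
\begin{proof}
Suppose that $b_2(S)=2$, so that $A^2\cdot L^{n-2}=A_S^2=0$. Let $\alpha$ be the pullback under $\varphi$ of the Fubini--Study form. The form $\alpha^2\wedge\omega^{n-2}$ is nonnegative, is positive wherever $d\varphi$ has rank at least $2$, and has integral zero. Hence the irreducible variety $\varphi(M)$ has dimension at most $1$, and so it equals $\varphi(C)$. We obtain a morphism
$$\pi=(\varphi|_C)^{-1}\circ\varphi:M\to C,\qquad\pi|_C=\mathrm{id}.$$
For every $p\in C$, the divisor $F=\pi^*p$ has degree
$$F\cdot L^{n-1}=F\cdot C=\deg\OO_C(p)=1.$$
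It is therefore reduced and irreducible, and is a linear $\PP^{n-1}$. By (f), $E=\pi_*L$ is a vector bundle of rank $n$. The surjection $\pi^*E\to L$ defines a morphism $M\to\PP(E)$ over $C$ that pulls $\OO(1)$ back to $L$. It is an isomorphism on each fiber, hence a holomorphic bijection of manifolds, hence an isomorphism.

Suppose that $b_2(S)=1$, so that $A_S^2=1$. By (c), $c_1(A)$ spans $H^2(M,\mathbb{R})$. Write $c_1(L)=m\,c_1(A)$. Intersecting on $S$, we find
$$d=m^2,\qquad m=A_S\cdot L=2g-2+d\geq m^2-2.$$
So $m$ is an integer with $-1\leq m\leq2$ and $m^2\geq3$. Thus $m=2$, $d=4$ and $g=0$. Now
$$4=L^n=2^nA^n$$
and $A^n$ is an integer, so $n=2$. The bundle $A$ has positive degree on every curve, so $\varphi$ is finite, and $\deg\varphi\cdot\deg\varphi(M)=A^2=1$. Hence $\varphi$ is a finite birational morphism onto a plane. It is an isomorphism because the plane is normal. Since $d=4$, we get $L=\OO(2)$.
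\end{proof}

\begin{proof}[End of the proof]
If $g=1$, Lemma \ref{cases} shows that $(M,L)$ is a scroll over the elliptic curve $C$. This proves Proposition \ref{equality}.

If $g=0$, it shows that $(M,L)$ is the Veronese surface or a scroll $\PP(E)$ over $\PP^1$. In the latter case $E=\bigoplus\OO(a_i)$ by (d). The quotient $E\to\OO(a_i)$ defines a curve in $M$ of degree $a_i$, so $a_i>0$. This establishes the list in Theorem \ref{second}.

The degrees of the listed pairs are $1$, $2$, $4$ and $\sum a_i$, and (\ref{formula}) gives the values $\ms=2n(1-1/d)$. For $d=1$ this forces $\sigma\equiv0$, while $d>1$ forces $r\geq1$. The group $SO(n+2)\subset U(n+2)$ acts transitively on $Q^n$, so there $|\sigma|^2$ is constant and equal to its average $n$. Lastly, $h^0(L)$ equals $n+1$, $n+2$, $6$ and $n+\sum a_i$ in the four cases, which is always $n+d$. Hence the Kodaira map has codimension $d-1$, and linear normality gives $n+r+1\geq n+d$.
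\end{proof}

\section{Proof of Proposition \ref{codim} and Corollary \ref{applications}}\label{section6}
\subsection{Proof of Proposition \ref{codim}}
The first two cases are clear. In the other two, let $\Sigma$ be the secant variety of the image of the Kodaira map, that is, the union of its secant and tangent lines. Every embedding with hyperplane bundle $L$ is, within its span, a linear projection of this image. A projection is an embedding exactly when its center misses $\Sigma$. So the least codimension is $\dim\Sigma-n$ (see \cite[Lemma 4.2]{LiZ}). The dimensions of these secant varieties are classical, and we recall the computation.

The Veronese surface consists of the symmetric $3\times3$ matrices of rank one. So $\Sigma$ is the hypersurface $\det=0$ in $\PP^5$, and $\dim\Sigma-n=2$.

For $S(a_1,\ldots,a_n)$ put $\nu_i(t)=(1,t,\ldots,t^{a_i})$. The affine cone over $\Sigma$ is the closure of the image of
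$$\mathbb{C}^{2n+2}\to\mathbb{C}^{n+d},\qquad(s,t,u,v)\mapsto\big(u_i\nu_i(s)+v_i\nu_i(t)\big)_{i=1}^n.$$
For $s\neq t$ the derivatives in $u$ and $v$ span a subspace $W$ of dimension $2n$ and codimension $d-n=\sum(a_i-1)$. The remaining two derivatives are $(u_i\nu_i'(s))_i$ and $(v_i\nu_i'(t))_i$. By Hermite interpolation, the classes of $\nu_i'(s)$ and $\nu_i'(t)$ modulo $\nu_i(s),\nu_i(t)$ are nonzero if $a_i\geq2$, and independent if $a_i\geq3$. For general $u,v$ the two derivatives thus span a space of dimension $\min\{d-n,2\}$ modulo $W$. Therefore
\[\dim\Sigma-n=n-1+\min\{d-n,2\}=\min\{d-1,n+1\}.\]
This proves the proposition.\qed

\subsection{Proof of Corollary \ref{applications}}
Since $\operatorname{Vol}(M)=d\operatorname{Vol}(\PP^n)$, formula (\ref{formula}) gives
$$\int_M|\sigma|^2=2n(d+g-1)\operatorname{Vol}(\PP^n),\qquad\ms=2n\,\frac{d+g-1}{d}.$$
Parts (1) and (2) follow, because $g\geq0$ always and $g=0$ when $d\leq2$.

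If $n\geq3$ and $n<\ms<2n$, then $M$ is a rational normal scroll by Theorem \ref{second}. Hence $d=\sum a_i\geq n$ and $\ms\geq2n-2$. Equality holds for $S(1,\ldots,1)=\PP^1\times\PP^{n-1}$. Its Segre embedding is homogeneous under $U(2)\times U(n)$, so there $|\sigma|^2\equiv2n-2$.\qed

\end{document}
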